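\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newtheorem{Definition}{Definition}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cell}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Lifting strong difference families of special types: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract:}
Chang, Costa, Feng and Wang showed that certain strong difference families of type $4$ lift to relative difference families over $G\times\mathbb{F}_q$ once $q$ exceeds an explicit bound. A short proof is given, with the same hypotheses and the same bound. The theorem is reduced to a labelling problem, and one exchange of two labels takes the place of their cycle-embedding argument. The same reduction gives their theorem for type $2$, with an extra condition for odd block sizes. A counterexample shows that the original statement for type $2$ needs a correction.

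\section{Introduction}

We use square brackets for multisets, and unions count multiplicities. The letter $G$ stands for a finite abelian group, written additively. The list of differences of $A=[a_1,\dots,a_k]$ is $\Delta A=[a_i-a_j:i\neq j]$. For a family $\Sigma$ of multisets, $\Delta\Sigma$ is the union of the lists of its members.

\begin{Definition}
A $(G,k,\mu)$ {\em strong difference family} $($SDF$)$ is a family $\Sigma$ of multisets of size $k$ on $G$, its {\em blocks}, such that each element of $G$ occurs exactly $\mu$ times in $\Delta\Sigma$. For a subgroup $N$ of $G$, a $(G,N,k,1)$ {\em relative difference family} $($DF$)$ is a family $\mathfrak B$ of $k$-subsets of $G$ with $\Delta\mathfrak B=G\setminus N$.
\end{Definition}

Strong difference families are due to Buratti \cite{b99}. One {\em lifts} an SDF by giving each entry of each block a second coordinate in the finite field $\mathbb{F}_q$, and then multiplies these coordinates by suitable scalars to obtain a DF. Buratti and Pasotti \cite{bp} proved that this works for every SDF and all large $q\equiv\mu+1\pmod{2\mu}$. Costa, Feng and Wang \cite{cfw} used symmetric liftings of the Paley SDFs to treat all $q\equiv1\pmod\mu$ above a much smaller bound. Chang, Costa, Feng and Wang \cite{ccfw} extended this to two classes of SDFs, of types $2$ and $4$.

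The following notation is fixed from now on. Let $d\in\{2,4\}$ and $\mu=dr$, and let $q\equiv1\pmod\mu$ be a prime power. Choose a primitive element $\omega$ of $\mathbb{F}_q$ and define $\ind:\mathbb{F}_q^*\to\mathbb{Z}_r$ by $\ind(\omega^i)=i$. Put $\xi=\omega^{(q-1)/d}$ and $W=\{1,\xi,\dots,\xi^{d-1}\}$. Then $W$ lies in the kernel $C_0^{r,q}$ of $\ind$. For $g\in G$ and a nonzero linear form $\ell$ over $\mathbb{F}_q$, the set
$$\cell{g,\ell}=\{g,-g\}\times W\ell$$
is called a {\em cell}, and is said to lie {\em over} $g$ and $-g$. It has $d$ elements if $2g=0$, and $2d$ otherwise.

\begin{Definition}\label{def:pattern}
Take unknowns grouped into disjoint strings, each of the form $y_1,\dots,y_{\lfloor k/d\rfloor}$ or $z_1,\dots,z_k$. A {\em pattern} for a $(G,k,\mu)$-SDF is a lifting $\mathfrak C$, with linear forms in these unknowns as second coordinates, such that $\Delta\mathfrak C$ is a union of
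\begin{itemize}
\item[$1)$] {\em monomial cells} $\cell{g,\lambda y_i}$, where $\lambda\in\mathbb{F}_q^*$; and
\item[$2)$] {\em binomial cells} $\cell{g,y_i-wy_j}$ and $\cell{g,z_i-z_j}$, where $j<i$, $w\in W$, the two unknowns come from one string, and no binomial is used twice.
\end{itemize}
A labelling of the unknowns $y$ by elements $c(y)\in\mathbb{Z}_r$ gives the cell $\cell{g,\lambda y}$ the {\em colour} $\ind(\lambda)+c(y)$. It is {\em proper} if monomial cells over the same element always have different colours.
\end{Definition}

\begin{Example}
For $d=4$, the $(\mathbb{Z}_5,5,4)$-SDF $[[0,1,1,4,4]]$ has the pattern with the single block $\{(0,0),(1,\pm y),(4,\pm\xi y)\}$. Its cells are $\cell{0,2y}$, $\cell{1,y}$ and $\cell{2,(1-\xi)y}$.
\end{Example}

The bounds on $q$ are expressed through the function
$$Q(r,m)=\frac14\left(U+\sqrt{U^2+4mr^{m-1}}\right)^2,\qquad U=\sum_{h=1}^m\binom mh(r-1)^h(h-1),$$
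which increases with $m$. Our only outside tool is Weil's bound \cite[Theorem 5.41]{ln}: if $\chi$ is a multiplicative character of $\mathbb{F}_q$ of order $r>1$, and $f$ is a monic polynomial that is not an $r$th power and has $h$ distinct roots in its splitting field, then $|\sum_{x}\chi(f(x))|\le(h-1)\sqrt q$. As in \cite{ccfw}, it enters through a standard consequence, whose usual proof we recall.

\begin{Theorem}\label{thm:weil} {\rm \cite{bp,cj}}
Let $b_1,\dots,b_m\in\mathbb{F}_q$ be distinct and let $\beta_1,\dots,\beta_m\in\mathbb{Z}_r$. If $q>Q(r,m)$, then some $x\in\mathbb{F}_q\setminus\{b_1,\dots,b_m\}$ has $\ind(x-b_i)=\beta_i$ for all $i$.
\end{Theorem}

\begin{proof}
As $Q(1,m)=m$, we may assume $r>1$. With $\chi$ as above, put
$$T=\sum_{x\in\mathbb{F}_q}\prod_{i=1}^m\Big(1+\sum_{j=1}^{r-1}\chi\big(\omega^{-\beta_i}(x-b_i)\big)^j\Big).$$
The $i$th factor is $1$ if $x=b_i$, is $r$ if $\ind(x-b_i)=\beta_i$, and is $0$ otherwise. If there were no solution, we would have $T\le mr^{m-1}$. But expanding the product and applying Weil's bound gives $T\ge q-U\sqrt q>mr^{m-1}$.
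\end{proof}

The next proposition shows that the binomial cells can be ignored. Its last step is Buratti's multiplier construction \cite{b99}.

\begin{Proposition}\label{prop:basic}
Suppose that a $(G,k,\mu)$-SDF has a pattern with a proper labelling, and that $q>Q(r,k-1)$. Then a $(G\times\mathbb{F}_q,G\times\{0\},k,1)$-DF exists.
\end{Proposition}

\begin{proof}
A cell over $g$ accounts for $d$ of the $\mu$ occurrences of $g$ as a difference, so exactly $r$ cells lie over each pair $\{g,-g\}$. Colour the binomial ones so that these $r$ cells show every colour of $\mathbb{Z}_r$ once.

Now give values to the unknowns of each string in order, so that $\ind(y_i)=c(y_i)$ and the index of each binomial is the colour of its cell. For $y_i$, this prescribes $\ind(y_i-b)$ at most once for each $b\in\{0\}\cup Wy_1\cup\dots\cup Wy_{i-1}$. For $z_i$, it prescribes $\ind(z_i-b)$ at most once for each $b\in\{z_1,\dots,z_{i-1}\}$. Prescribe any missing index arbitrarily. In both cases there are at most $k-1$ elements $b$, and the earlier choices have made them distinct. So Theorem \ref{thm:weil} supplies the next value.

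Finally, let $S$ be a transversal of $W$ in $C_0^{r,q}$, and for each $s\in S$ take a copy of $\mathfrak C$ with the second coordinates multiplied by $s$. The copies of a cell of colour $\beta$ over $g$ partition $\{g,-g\}\times\ind^{-1}(\beta)$. Hence the differences of the resulting family cover $G\times\mathbb{F}_q^*$ exactly once and cover nothing else. In particular its blocks are sets.
\end{proof}

Sections 2 and 3 apply this to types $2$ and $4$, and can be read independently. The main result is Theorem \ref{thm:4}, which is \cite[Theorem 4]{ccfw} with unchanged hypotheses and bound. Theorem \ref{thm:2} is a corrected form of \cite[Theorem 2]{ccfw}.

The liftings are those of \cite{ccfw,cfw}; the saving is in showing that they work. The only earlier proof of Theorem \ref{thm:4} known to us rests on \cite[Lemma 2]{ccfw}. There a partial map is completed to a permutation, whose cycles are embedded explicitly in a complete digraph with some arcs removed. This needs $1$-factors, and separate constructions according to the cycle lengths and the removed arcs. Lemma \ref{lem:swap} replaces all of it by one exchange, in the manner of the packing argument of Sauer and Spencer \cite{ss}. The statement of that lemma is not new: it follows from \cite[Lemma 2]{ccfw}, and also from an earlier result on permutations by Adan-Bante and Verrill \cite[Lemma 5]{av}. Neither is used here.

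\section{Strong difference families of type 2}

Here $d=2$ and $W=\{1,-1\}$. Zero differences come in pairs, so the parameter $\mu$ of an SDF is always even.

\begin{Theorem}\label{thm:2}
Suppose that a $(G,k,\mu)$-SDF can be split into parts of the following kinds:
\begin{itemize}
\item[$1)$] a block $[x_i,x_i+\delta:1\le i\le\lfloor k/2\rfloor]$, with a further entry $0$ if $k$ is odd, where $2\delta=0$, $2(x_i-x_j)\neq0$ for $i\neq j$, and
\begin{equation}\tag{$*$}
\text{if $k$ is odd, then $\delta=0$ and $2x_i\neq0$ for all $i$;}
\end{equation}
\item[$2)$] a block all of whose differences $g$ satisfy $2g=0$;
\item[$3)$] two copies of a block all of whose differences $g$ satisfy $2g\neq0$.
\end{itemize}
Then a $(G\times\mathbb{F}_q,G\times\{0\},k,1)$-DF exists for every prime power $q\equiv1\pmod\mu$ with $q>Q(\mu/2,k-1)$.
\end{Theorem}

\begin{proof}
Give each part its own string of unknowns. Lift a block of kind 1) to the pairs $\{(x_i,y_i),(x_i+\delta,-y_i)\}$, together with $(0,0)$ if $k$ is odd. The $i$th pair yields the cell $\cell{\delta,2y_i}$ by itself and, by $(*)$, the cell $\cell{x_i,y_i}$ with the point $(0,0)$. With the $j$th pair, $j<i$, it yields $\cell{x_i-x_j,y_i-y_j}$ and $\cell{x_i-x_j+\delta,y_i+y_j}$. Lift a block $[a_1,\dots,a_k]$ of kind 2) or 3) to $\{(a_i,z_i):1\le i\le k\}$, using $-z_i$ for the second copy in kind 3). Either kind yields the cells $\cell{a_i-a_j,z_i-z_j}$, $j<i$. So we have a pattern.

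For each $\delta$, the blocks of kind 1) with that $\delta$ involve at most $r$ unknowns in total, since each unknown contributes two of the $2r$ differences equal to $\delta$. Give these unknowns distinct labels. This is clearly proper for even $k$. For odd $k$, condition $(*)$ shows that all labels are distinct and that no cell $\cell{x_i,y_i}$ lies over $0$, so it is proper again. Apply Proposition \ref{prop:basic}.
\end{proof}

Theorem 2 of \cite{ccfw} is this statement without $(*)$. There, as here, $\delta$ may depend on the block (see the SDF over $\mathbb{Z}_{30}$ in \cite[Table 1]{ccfw}). In that form the statement is false.

\begin{Example}
The family $[[0,2,2],[0,3,9],[0,1,5],[0,1,5]]$ is a $(\mathbb{Z}_{12},3,2)$-SDF satisfying every hypothesis of Theorem $\ref{thm:2}$ except $(*)$, and $3>Q(1,2)=2$. Yet there is no $(\mathbb{Z}_{12}\times\mathbb{F}_3,\mathbb{Z}_{12}\times\{0\},3,1)$-DF.
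\end{Example}

\begin{proof}
The first block has $\delta=0$ and covers $0,\pm2$ twice. The second has $\delta=6$ and covers $6,\pm3$ twice. The last two together cover $\pm1,\pm4,\pm5$ twice. For the nonexistence we use the classical summation argument for complete mappings (cf.\ \cite{p}). A block of the DF would have the form $\{(a,0),(b,1),(c,2)\}$. Its differences in $\mathbb{Z}_{12}\times\{1\}$ have first coordinates $b-a$, $c-b$, $a-c$, with sum $0$. These triples would partition $\mathbb{Z}_{12}$, whose elements have sum $6\neq0$.
\end{proof}

\begin{Remark}
Condition $(*)$ holds for all the SDFs from which \cite[Theorem 3]{ccfw} is derived. The lifting above, which is also the one in \cite{ccfw}, needs the second half of $(*)$ as well: if $k$ is odd and $\delta=2x_i=0$, then it repeats the difference $(x_i,y_i)$. We do not know whether the conclusion survives when only that half is dropped.
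\end{Remark}

\section{Strong difference families of type 4}

Now $d=4$. A proper labelling will come from the following lemma.

\begin{Lemma}\label{lem:swap}
Let $D$ be a loopless digraph on $r\ge5$ vertices, with all in-degrees and out-degrees at most $1$, and let $a\in\mathbb{Z}_r$. The vertices can be labelled bijectively by $\mathbb{Z}_r$ so that no arc goes from a label $x$ to the label $x+a$.
\end{Lemma}

\begin{proof}
Call such an arc bad. Take a labelling with the fewest bad arcs, name the vertices by their labels, and suppose that $(u,u+a)$ is an arc. Choose $v\notin\{u,u+a\}$ so that neither $(u-a,v)$ nor $(v-a,u)$ is an arc; this excludes at most four vertices. Exchange the labels of $u$ and $v$. In the old names, an arc that meets $\{u,v\}$ and is now bad must be one of
$$(u-a,v),\quad(v-a,u),\quad(v,u),\quad(v,u+a),\quad(u,v+a),\quad(u,v).$$
The first two are not arcs, and the third could be bad only if $v=u+a$. Each of the last three differs from the arc $(u,u+a)$ but has the same head or the same tail, so it is not an arc. Thus we have removed a bad arc and created none, a contradiction.
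\end{proof}

\begin{Theorem}\label{thm:4}
Let $G$ have odd order and let $k\in\{4r,4r+1\}$. Suppose that a $(G,k,\mu)$-SDF consists of one block
$$A=[x_i,x_i,-x_i,-x_i:1\le i\le r],\quad\text{with a further entry $0$ if $k$ is odd,}$$
where the $2r$ elements $\pm x_i$ are distinct, and of blocks without repeated entries, each occurring a multiple of four times. Assume one of the following:
\begin{itemize}
\item[$1)$] $k\equiv0\pmod4$;
\item[$2)$] $k=5$;
\item[$3)$] $k\in\{9,13,17\}$ and $x_j\neq\pm2x_i$ for all $i,j$;
\item[$4)$] $k\equiv1\pmod4$, $k\ge21$ and $3x_i\neq0$ for all $i$.
\end{itemize}
Then a $(G\times\mathbb{F}_q,G\times\{0\},k,1)$-DF exists for every prime power $q\equiv1\pmod\mu$ with $q>Q(\mu/4,k-1)$.
\end{Theorem}

\begin{proof}
Counting zero differences gives $\mu=4r$. Let $\sigma$ be the additive map $(g,\ell)\mapsto(-g,\xi\ell)$. Lift $A$ to the union of the $\sigma$-orbits
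$$O_i=\{(x_i,y_i),(-x_i,\xi y_i),(x_i,-y_i),(-x_i,-\xi y_i)\},$$
together with $(0,0)$ if $k$ is odd. Lift each group of four copies of another block $[a_1,\dots,a_k]$ to the four blocks $\{(a_i,wz_i):1\le i\le k\}$, $w\in W$, with a new string of unknowns.

If $g\neq0$, then $g\ne-g$, so the eight elements $\pm\sigma^h(g,\ell)$ form the cell $\cell{g,\ell}$, and so do the eight elements $\pm(g,w\ell)$. The differences are therefore as follows, and we have a pattern.
\begin{center}
\begin{tabular}{|l|l|}\hline
differences & cells\\\hline
between opposite points of $O_i$ & $\cell{0,2y_i}$\\
between consecutive points of $O_i$ & $\cell{2x_i,(1-\xi)y_i}$\\
between $O_i$ and $(0,0)$, for odd $k$ & $\cell{x_i,y_i}$\\\hline
between $O_i$ and $O_j$, $j<i$ & $\cell{x_i-(-1)^hx_j,\ y_i-\xi^hy_j}$, $0\le h\le3$\\
in a group of four blocks & $\cell{a_i-a_j,\ z_i-z_j}$, $j<i$\\\hline
\end{tabular}
\end{center}

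Give $y_1,\dots,y_r$ distinct labels. Two monomial cells from the same row then have different colours, and only the first row lies over $0$. It remains to compare the second and third rows. Put $a=\ind(1-\xi)$, and let $D$ be the digraph on $\{1,\dots,r\}$ with an arc $(i,j)$ whenever $k$ is odd and $x_j=\pm2x_i$. The labelling is proper exactly when
$$c(y_j)\neq c(y_i)+a\quad\text{for every arc $(i,j)$ of $D$.}$$

In cases 1)--3) there are no arcs (for $k=5$, because only one cell lies over each element). In case 4) we have $r\ge5$, and there are no loops since $3x_i\neq0$. All in-degrees and out-degrees are at most $1$, since the elements $\pm x_i$ are distinct and doubling is injective on $G$. So Lemma \ref{lem:swap} gives a proper labelling. Proposition \ref{prop:basic} completes the proof.
\end{proof}

\section{Concluding remarks}

If a pattern has no unknowns $z_i$, each step in the proof of Proposition \ref{prop:basic} imposes at most $m=1+d(\lfloor k/d\rfloor-1)$ conditions, so $q>Q(r,m)$ suffices. This recovers the sharper bounds of \cite[Remarks 1 and 3]{ccfw}. The results of \cite[Theorems 3 and 5]{ccfw} for primes below the bounds come from computer searches, which we have not repeated.

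The digraph $D$ also lets one weaken case 3) of Theorem \ref{thm:4}. For $k\in\{13,17\}$ it is enough that $D$ have no loop and no directed cycle of length $r-1$. Indeed, $D$ is then contained in a directed $r$-cycle or, for $r=4$, in two disjoint $2$-cycles. Label the $r$-cycle by $0,1,2,\dots$ if $a\neq1$, and by $0,-1,-2,\dots$ if $a=1$. Label the $2$-cycles by $\{0,2\},\{1,3\}$ if $a\neq2$, and by $\{0,1\},\{2,3\}$ if $a=2$. For instance, the Paley SDF over $\mathbb{Z}_{17}$ has $(x_1,\dots,x_4)=(1,2,4,8)$, and $D$ is a $4$-cycle. This SDF falls outside \cite[Theorem 4]{ccfw}, and is treated in \cite{cfw} by a table of cyclotomic conditions.

\end{document}
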